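\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\MM}{\ensuremath{\mathsf{MM}^{++}}}
\newcommand{\BMM}{\ensuremath{\mathsf{UB}\text{-}\mathsf{BMM}^{++}}}
\newcommand{\MA}{\ensuremath{\mathsf{MA}_{\omega_1}}}
\newcommand{\UB}{\ensuremath{\mathsf{UB}}}
\newcommand{\NS}{\ensuremath{\mathbf{NS}}}
\newcommand{\Stat}{\ensuremath{\mathbf{Stat}}}
\newcommand{\Pmax}{\ensuremath{\mathbb{P}_{\mathrm{max}}}}
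\newcommand{\maxUB}{\ensuremath{\mathbf{MAX}(\mathsf{UB})}}
\newcommand{\stUB}{\ensuremath{(*)\text{-}\mathsf{UB}}}
\newcommand{\Coll}{\operatorname{Coll}}

\title[The model companions of set theory]{A short proof of Viale's theorem on model companionship and forcibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viale proved that set theory with large cardinals has model companions in natural signatures for second and third order arithmetic, and that a $\Pi_2$-sentence of these signatures is consistent, in the appropriate sense, exactly when it is forcible. We give a short proof.

It rests on one observation. An existential formula fails of $A\subseteq\omega_1$ as soon as some $\Pmax$-condition which iterates to $A$ has no extension satisfying the formula, and the existence of such a condition is again an existential property of $A$. This produces the model companion from class many Woodin cardinals alone. The theorem of Asper\'o and Schindler serves only to recognize the companion in models of $\MM$.
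\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Model completeness and model companionship}
A theory is \emph{model complete} if all embeddings between its models are elementary. By Robinson's test, this happens exactly when the negation of each existential formula is equivalent to an existential formula. A model complete theory $T^*$ is the \emph{model companion} of $T$ if the two have the same universal consequences.\footnote{$T_\forall$ is the set of universal consequences of $T$, and $T_{\forall\vee\exists}$ is the set of its consequences which are Boolean combinations of universal sentences. We write $\sqsubseteq$ for the substructure relation, $\prec_1$ for its strengthening preserving existential formulae in both directions, and $M\equiv_1N$ if $M$ and $N$ satisfy the same universal sentences.}

For algebraically closed fields the test is passed thanks to the Nullstellensatz: an unsolvable system of equations has a certificate of unsolvability. Viale \cite{V21a} discovered that $H_{\omega_2}$ behaves in the same way under strong forcing axioms. Our proof of his theorem consists in writing down the certificate.

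\subsection*{The main results}
The signatures $\tau_1\subseteq\tau_2$ in the next statement are described below. They depend on an \emph{admissible} family $\mathcal A$ of definitions of sets of reals, for instance that of the lightface projective sets.

\begin{Theorem}\label{main}
Let $S$ be an $\in$-theory extending $\ZFC+$``there are class many Woodin cardinals'', let $\mathcal A$ be admissible for $S$, and let $S_i$ be the extension by definitions of $S$ to $\tau_i$. For $i=1,2$, in signature $\tau_i$:
\begin{enumerate}
\item\label{m1} $H_{\omega_i}^V\prec_1V$ for every model $V$ of $S$.
\item\label{m2} $V\equiv_1V[G]$ for every model $V$ of $S$ and every forcing extension\footnote{All forcings are sets. As usual, one may confine attention to countable models $V$, or rephrase statements on $V[G]$ by means of the forcing relation.} $V[G]$.
\item\label{m3} $S_i$ has a model companion $S_i^*$.
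\end{enumerate}
Moreover:
\begin{enumerate}[resume]
\item\label{m4} $S_1^*$ is the theory common to the structures $H_{\omega_1}^{V[G]}$, where $V[G]$ is a forcing extension of a model of $S$.
\item\label{m5} If $S$ proves that there is a supercompact cardinal, $S_2^*$ is the theory common to the structures $H_{\omega_2}^{V[G]}$, where $V[G]\models\MM$ is a forcing extension of a model of $S$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
$S_i^*$ is axiomatized by $\Pi_2$-sentences, and TFAE for a $\Pi_2$-sentence $\psi$ of $\tau_i$:
\begin{enumerate}[(A)]
\item $S_i^*\vdash\psi$.
\item $R_{\forall\vee\exists}+\psi$ is consistent for every complete $R\supseteq S_i$.
\end{enumerate}
If $i=1$, or if $S$ proves that there is a supercompact cardinal, they are also equivalent to:
\begin{enumerate}[(A),start=3]
\item $S$ proves that some forcing forces $\psi^{H_{\omega_i}}$.
\item $S$ proves that some stationary set preserving forcing forces $\psi^{H_{\omega_i}}$.
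\end{enumerate}
\end{Corollary}

These are \cite[Theorem 2 and Corollary 1]{V21a}, with the large cardinal hypotheses made explicit. In (B), \cite{V21a} writes $R_\forall$ but argues with the complete $\Pi_1$-theory of $R$. We follow the later formulation of \cite{V21b}. This is necessary, since $R_\forall$ alone holds also in the substructure generated by the constants.

\subsection*{Which signature?}
Reals are elements of $2^\omega$, identified with subsets of $\omega$. The family of universally Baire sets is $\UB$, and $B^{V[G]}$ is the canonical extension to $V[G]$ of $B\in\UB$ (see Section~\ref{ub}).

\begin{Definition}
A set $\mathcal A$ of $\in$-formulae defining relations on the reals is \emph{admissible} for $S$ if:
\begin{enumerate}[(i)]
\item In every model $V$ of $S$, each formula of $\mathcal A$ defines a universally Baire set $B$, and it defines $B^{V[G]}$ in every forcing extension $V[G]$.
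\item Given $B_1,\dots,B_k\in\mathcal A$ and a first order definition of a relation on the reals over $(H_{\omega_1},\in,B_1,\dots,B_k)$, some formula of $\mathcal A$ defines that relation in all models of $S$.
\end{enumerate}
\end{Definition}

By Fact~\ref{woodin}, the formulae ``$\vec x$ are reals and $H_{\omega_1}\models\rho(\vec x)$'' form a recursive family which is admissible for every $S$ as in Theorem~\ref{main}. The larger family used in \cite{V21a} is discussed in Section~\ref{star}.

\begin{Notation}
The signature $\tau_1$ has constants $\emptyset,\omega$ and a predicate for each $\Delta_0$-formula and each formula of $\mathcal A$.\footnote{Function symbols for the G\"odel operations may be added. They have $\Delta_0$ graphs, so they do not change the class of existential formulae.} The signature $\tau_2$ adds the constant $\omega_1$, the predicate $\NS$ for the nonstationary ideal on $\omega_1$, and the predicate
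\[
\Stat(x)\iff\forall y\in x\,(y\subseteq\omega_1\wedge\neg\NS(y)).
\]
\end{Notation}

Every predicate of $\tau_2$ is given by a bounded formula in $\in,\omega_1,\NS$ and the predicates of $\mathcal A$. So a transitive substructure for these symbols is a $\tau_2$-substructure. Predicates for further such bounded formulae can be added to $\tau_2$ with no change in the proofs. The predicate $\Stat$ is not listed in \cite{V21a}. Section~\ref{comments} shows that some bounded quantification over $\NS$ has to be allowed.

In \cite[Theorem 2]{V21a} the signatures are presented by recursive sets $A_1\neq A_2$ of $\in$-formulae, each formula contributing a predicate and a Skolem function. To obtain this form, take the projective family and let $A_i$ consist of the definitions of the constants of $\tau_i$ and of the graphs of the $\{\emptyset,\omega\}$-valued characteristic functions of its predicates. Terms are then eliminated by case distinctions, so the resulting signature has the same quantifier free formulae as $\tau_i$, up to equivalence.

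\subsection*{What is new and what is borrowed}
The difficult case is $i=2$. The proof in \cite{V21a}, which goes back to \cite{V20}, studies countable models that are correct about the universally Baire sets and existentially closed with respect to iterations. It produces such models from new characterizations of Woodin's axiom $(*)$, by way of the honest consistency of \cite{AS14}. Their definition quantifies over universally Baire sets, which calls for an additional hypothesis $\maxUB$. The later treatment \cite{V21b} also relies on a hypothesis of this kind.

We deal with one formula $\varphi$ at a time. Let $E_\varphi$ be the set of suitably iterable $\Pmax$-conditions satisfying $\varphi$, and let $F_\varphi$ be the set of conditions with no extension in $E_\varphi$. Then $E_\varphi\cup F_\varphi$ is trivially dense, and it is projective in the predicates of $\varphi$. The certificate for $\neg\varphi(A)$ is an iteration taking a member of $F_\varphi$ to $A$. The proof of Theorem~\ref{main} uses no existentially closed countable models, no honest consistency, no forcing over $L(\mathbb R)$ or $L(\UB)$, and no $\maxUB$.

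The tools are Woodin's. Lemma~\ref{collapse} is a standard construction, also used in \cite{V21a}, and deciding a $\Sigma_1$-formula on a dense set is the idea behind Woodin's $\Pi_2$-maximality theorem \cite[Ch.~4]{W}, \cite[Thm.~7.3]{L10}. That meeting a dense set is a $\Sigma_1$-property is exploited in \cite{W,AS14,AS21}. The argument for $i=1$ is due to Venturi and Viale \cite{VV}. Our contribution is to use $F_\varphi$ to pass Robinson's test directly.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{mt} gives a criterion for model companionship.
\item Section~\ref{inv} proves items (\ref{m1}) and (\ref{m2}) of Theorem~\ref{main}.
\item Sections~\ref{h1} and~\ref{h2} verify the criterion for $\tau_1$ and $\tau_2$, and complete the proofs of Theorem~\ref{main} and Corollary~\ref{cor}. Up to this point the set theoretic results we quote are Facts~\ref{woodin}, \ref{iter} and~\ref{as}.
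\item Section~\ref{star} derives the further characterizations given in \cite[Theorems 4 and 5]{V21a}.
\item Section~\ref{comments} contains two comments on the hypotheses.
\end{itemize}

\section{Existentially closed structures and a criterion for model companionship}\label{mt}

Besides Robinson's test we use two textbook facts \cite[\S3.2]{TZ}. In a model complete theory every formula is equivalent to a universal one. Every model of a universal theory extends to an existentially closed model of that theory.

\begin{definition}
A \emph{negation map} for a theory $T$ assigns to each existential formula $\varphi(\vec x)$ an existential formula $\theta_\varphi(\vec x)$ so that in every model of $T$:
\begin{enumerate}[(N1)]
\item no tuple satisfies $\varphi\wedge\theta_\varphi$;
\item every existential formula $\eta(\vec x)$ which is realized is realized by a tuple satisfying $\varphi\vee\theta_\varphi$.
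\end{enumerate}
Given such a map, we let
\[
T^*=T_\forall+\{\forall\vec x\,(\varphi\vee\theta_\varphi):\varphi\text{ existential}\}.
\]
A \emph{companion} of a model $V$ of $T$ is a model $K$ of $T^*$ with $K\equiv_1V$.
\end{definition}

\begin{lemma}\label{crit}
Assume $T$ has a negation map.
\begin{enumerate}
\item Every model of $T$ has a companion, and $T^*$ is the model companion of $T$.
\item If a class of companions contains one for each model of $T$, its common theory is axiomatized by $T^*$.
\item Let $K$ be a companion of $V\models T$, and let $\psi$ be $\forall\vec x\,\varphi$ with $\varphi$ existential. TFAE:
\begin{enumerate}[(a)]
\item $\theta_\varphi$ is not realized in $V$;
\item $K\models\psi$;
\item $\psi$ holds in some $N\equiv_1V$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each instance of (N1) is in $T_\forall$. Hence $T^*$ proves $\neg\varphi\leftrightarrow\theta_\varphi$ and is model complete.

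Let $U$ be the universal theory of $V\models T$, and let $K\sqsupseteq V$ be an existentially closed model of $U$. Then $K\equiv_1V$. Suppose that $\chi=\varphi\vee\theta_\varphi$ fails of some $\vec a$ in $K$. Then $\chi(\vec a)$ is inconsistent with $U$ and the atomic diagram of $K$. By compactness there is an existential $\eta$ with $K\models\eta(\vec a)$ and $U\vdash\forall\vec x\,\neg(\eta\wedge\chi)$. As $K\equiv_1V$, $\eta$ is realized in $V$, contradicting (N2). So $K$ is a companion of $V$.

A universal consequence of $T^*$ holds in all companions, hence in all models of $T$. Thus $T^*_\forall=T_\forall$.

(2) A sentence is $T^*$-equivalent to a universal one. If the latter holds throughout the class, it holds in all models of $T$, so it belongs to $T_\forall\subseteq T^*$.

(3) If (a) holds, $\theta_\varphi$ is not realized in $K$, which gives (b). Clearly (b) implies (c). If $N$ is as in (c), it satisfies (N1) and $\psi$. So $\theta_\varphi$ is not realized in $N$, nor therefore in $V$.
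\end{proof}

\section{Generic invariance of the universal theory}\label{inv}

From now on we work in $\ZFC$ with class many Woodin cardinals, an assumption preserved by forcing. In this section the predicates for sets of reals may denote arbitrary universally Baire sets. In forcing extensions they denote the canonical extensions. We write a finite list of such sets as a single set $B$.

\subsection{Universally Baire sets and Levy absoluteness}\label{ub}
A set of reals $B$ is \emph{universally Baire} if for every forcing there are trees $T,U$ with $B=p[T]$ whose projections are complementary in the extensions by that forcing \cite{FMW}. In such an extension $B^{V[G]}=p[T]$. This set does not depend on the trees and is universally Baire in $V[G]$.

\begin{fact}[Martin, Steel, Woodin; see {\cite[\S3.3]{L04}, \cite{St}}]\label{woodin}
Let $B$ be universally Baire. Every set of reals definable in $(H_{\omega_1},\in,B)$ is universally Baire, and for every forcing extension $V[G]$
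\[
(H_{\omega_1}^V,\in,B)\prec(H_{\omega_1}^{V[G]},\in,B^{V[G]}).
\]
\end{fact}

If $C$ is a set of reals defined in $(H_{\omega_1},\in,B)$, the Fact applied to $(B,C)$ shows that $C^{V[G]}$ has the same definition from $B^{V[G]}$.

\begin{lemma}[Levy]\label{levy}
$H_{\omega_i}\prec_1V$ in signature $\tau_i$, for $i=1,2$.
\end{lemma}

\begin{proof}
Let an existential formula with predicates $B$ hold of $\vec a\in H_{\omega_i}$. For a large $\lambda$, take $X\prec(H_\lambda,\in,\NS,B)$ of size $\omega_{i-1}$ containing witnesses and including $\omega_{i-1}$ and the transitive closure of $\{\vec a\}$. The transitive collapse of $X$ fixes $\vec a$ and the reals of $X$. If $i=2$ it also fixes $\omega_1$ and its subsets in $X$. So it is an isomorphism of $X$ with a transitive substructure of $H_{\omega_i}$ in which the formula holds of $\vec a$.
\end{proof}

\subsection{Generic iterations}
The following definitions are Woodin's \cite{W,L10}.

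A \emph{pair} $(M,I)$ consists of a countable transitive model $M$ of a fixed large fragment of $\ZFC$ and of some $I\in M$ which $M$ regards as a normal uniform ideal on $\omega_1$. An \emph{iteration} of length at most $\omega_1$ takes generic ultrapowers by the current version of $\mathcal P(\omega_1)/I$ at successor stages, and direct limits at limit stages. We denote it by its final map $j:(M,I)\to(M^*,I^*)$.
\begin{itemize}
\item The pair is \emph{iterable} if all its iterations are well-founded; the iterates are then taken to be transitive.
\item It is \emph{$B$-iterable} if moreover $B\cap M\in M$ and $j(B\cap M)=B\cap M^*$ for all iterations $j$.
\item An iteration is \emph{correct} if it has length $\omega_1$, so that $\omega_1^{M^*}=\omega_1$, and $I^*=\NS\cap M^*$.
\end{itemize}
For the first two properties it is enough to consider countable iterations. Hence they are expressible in $(H_{\omega_1},\in,B)$.

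We evaluate $\tau_2$-formulae in $M$ by reading $\omega_1,\NS,B$ as $\omega_1^M,I,B\cap M$. If $j$ is a correct iteration of a $B$-iterable pair, then $j$ is elementary and $M^*\sqsubseteq V$ for these symbols. So for existential $\varphi$ with predicates in $B$,
\begin{equation}\label{up}
M\models\varphi(a)\quad\Longrightarrow\quad V\models\varphi(j(a)).
\end{equation}

Call $A\subseteq\omega_1$ \emph{good} if $\omega_1^{L[A,x]}=\omega_1$ for some real $x$. A \emph{$\Pmax$-condition} is a triple $p=(M,I,a)$ such that $(M,I)$ is iterable and $M$ satisfies $\MA$ and ``$a$ is good''. We let $(N,J,b)<(M,I,a)$ if $(M,I,a)\in H_{\omega_1}^N$ and $N$ contains an iteration $j$ of $(M,I)$ of length $\omega_1^N$ with $j(a)=b$ and $I^*=J\cap M^*$. For $A\subseteq\omega_1$ put
\[
g_A=\{(M,I,a)\in\Pmax: j(a)=A\text{ for some correct iteration $j$ of }(M,I)\}.
\]
If $g_A\neq\emptyset$, then $A$ is good in some $M^*$, hence in $V$. Also, $g_A$ is closed upwards: if $k$ witnesses $q\in g_A$ and $j$ witnesses $q<p$, then $k(j)$ witnesses $p\in g_A$.

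\begin{fact}\label{iter}\leavevmode
\begin{enumerate}
\item\label{i1} Every iterable pair has a correct iteration \cite[Lemma 2.8]{L10}.
\item\label{i2} Some stationary set preserving forcing makes $\NS$ precipitous and $\MA$ true.\footnote{For $\delta$ Woodin, $\Coll(\omega_1,{<}\delta)$ makes $\NS$ precipitous \cite{FMS}, \cite[Ch.~2]{W}. This is preserved by the usual c.c.c.\ forcing for $\MA$ \cite{Ka}.}
\item\label{i3} Assume that in $W\models\ZFC$ the ideal $\NS$ is precipitous and $\kappa$ is inaccessible. In a forcing extension of $W$ where $W_\kappa$ is countable, every iteration of $(W_\kappa,\NS^W)$ is the restriction of a well-founded iteration of $(W,\NS^W)$ by the same filters \cite[Lemmas 1.5, 1.6]{L10}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{collapse}
For every universally Baire $B$, some forcing extension $V[G]$ contains a $B^{V[G]}$-iterable pair $(N,\NS^N)$ with $N\models\ZFC+\MA$ and $H_{\omega_2}^V\sqsubseteq N$.
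\end{lemma}

\begin{proof}
Let $W$ be an extension as in Fact~\ref{iter}(\ref{i2}), and let $N=W_\kappa$ with $\kappa$ inaccessible in $W$. Since stationary sets are preserved, $H_{\omega_2}^V\sqsubseteq N$. Let $V[G]$ be an extension of $W$ in which $N$ is countable. Fix trees $T,U\in V$ with $p[T]=B^{V[G]}$ and $p[U]$ its complement in $V[G]$.

By Fact~\ref{iter}(\ref{i3}), an iteration of $N$ in $V[G]$ extends to some $j:W\to W^*$ with $W^*$ transitive. We have $p[T]\subseteq p[j(T)]$ and $p[U]\subseteq p[j(U)]$. The sets $p[j(T)]$ and $p[j(U)]$ are disjoint in $W^*$ by elementarity, hence in $V[G]$ by absoluteness of well-foundedness. Therefore $p[j(T)]=p[T]$ in $V[G]$, and
\[
j(B^W)=p[j(T)]\cap W^*=B^{V[G]}\cap j(N).\qedhere
\]
\end{proof}

\subsection{Conditions which satisfy a formula}

\begin{definition}
Let $\varphi(x)$ be an existential $\tau_2$-formula, and let $B$ list its predicates for sets of reals. We let
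\[
E_\varphi=\{(M,I,a)\in\Pmax:(M,I)\text{ is $B$-iterable and }M\models\varphi(a)\}.
\]
\end{definition}

The set $E_\varphi$ is definable in $(H_{\omega_1},\in,B)$, by a formula depending only on $\varphi$.

\begin{lemma}\label{key}\leavevmode
\begin{enumerate}
\item\label{k1} If $g_A$ meets $E_\varphi$, then $\varphi(A)$ holds.
\item\label{k2} If $A$ is good and $\varphi(A)$ holds, then $E_\varphi\neq\emptyset$, and every $p\in g_A$ has an extension $q<p$ in $E_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is (\ref{up}). For the second, take $V[G]$ and $N$ from Lemma~\ref{collapse}. In $V[G]$ the triple $q=(N,\NS^N,A)$ is a condition. By Lemma~\ref{levy}, $\varphi(A)$ holds in $H_{\omega_2}^V$, hence in $N$. So $q\in E_\varphi^{V[G]}$.

If $p\in g_A$ in $V$, the correct iteration witnessing this belongs to $H_{\omega_2}^V\subseteq N$. It witnesses $q<p$, because $\omega_1^N=\omega_1^V$ and $\NS^N\cap V=\NS^V$.

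Thus ``$E_\varphi\neq\emptyset$'' and ``some $q<p$ is in $E_\varphi$'' hold in $(H_{\omega_1}^{V[G]},\in,B^{V[G]})$. By Fact~\ref{woodin} they hold in $V$.
\end{proof}

\begin{theorem}\label{invar}
$V\equiv_1V[G]$ in signature $\tau_2$, for every forcing extension $V[G]$.
\end{theorem}

\begin{proof}
View an existential sentence $\varphi$ as a formula with a dummy variable. If $\varphi$ holds, then $E_\varphi\neq\emptyset$ by Lemma~\ref{key}(\ref{k2}), since good sets exist. If $E_\varphi\neq\emptyset$, then $\varphi$ holds by Fact~\ref{iter}(\ref{i1}) and (\ref{up}). This equivalence is valid in $V$ and in $V[G]$, and these models agree on whether $E_\varphi\neq\emptyset$ by Fact~\ref{woodin}.
\end{proof}

Lemma~\ref{levy} and Theorem~\ref{invar} give items (\ref{m1}) and (\ref{m2}) of Theorem~\ref{main}.

\section{Model companionship for the theory of $H_{\aleph_1}$}\label{h1}

Let $\kappa$ be $\omega$ or $\omega_1$, and let $\langle\cdot,\cdot\rangle$ be G\"odel's pairing function. We say that $A\subseteq\kappa$ \emph{codes} $(x_0,\dots,x_{n-1})$ if there is a function $f$ with domain $\kappa$ and transitive range such that $f(m)=x_m$ for $m<n$ and
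\[
f(\alpha)\in f(\beta)\iff\langle\alpha,\beta\rangle\in A\qquad(\alpha,\beta<\kappa).
\]
This is an existential property in the constant $\kappa$. The function $f$ is computed from $A$ by well-founded recursion, so $A$ codes at most one $n$-tuple, and $f\in L[A]$. The tuples having a code are those from $H_{\kappa^+}$. For $\kappa=\omega_1$ they have a code with $\omega_1^{L[A]}=\omega_1$: put in the range of $f$ a surjection of $\omega$ onto each nonzero countable ordinal.

\begin{proof}[Proof of Theorem~\ref{main}(\ref{m3}) for $i=1$, and of (\ref{m4})]
Given an existential $\tau_1$-formula $\varphi(\vec x)$, let $C_\varphi$ be the set of reals coding a tuple which satisfies $\neg\varphi$ in $H_{\omega_1}$. By admissibility $C_\varphi$ is a predicate of $\tau_1$. Put
\[
\theta_\varphi(\vec x):\quad\exists r\,(r\text{ codes }\vec x\wedge C_\varphi(r)).
\]
In $H_{\omega_1}$ this is equivalent to $\neg\varphi(\vec x)$. By Lemma~\ref{levy}, (N1) and (N2) hold in every model $V$ of $S$, and $H_{\omega_1}^V$ is a companion of $V$. By Fact~\ref{woodin} so is every $H_{\omega_1}^{V[G]}$. Apply Lemma~\ref{crit}.
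\end{proof}

\section{Model companionship for the theory of $H_{\aleph_2}$}\label{h2}

\subsection{Two lemmas on subsets of $\Pmax$}
We call $D\subseteq\Pmax$ universally Baire if the set $\bar D$ of reals coding its elements is.

\begin{lemma}\label{exist}
If $\bar D$ is a predicate of $\tau_2$, then ``$g_A$ meets $D$'' is an existential $\tau_2$-property of $A$.
\end{lemma}

\begin{proof}
It asserts the existence of:
\begin{itemize}
\item a real $r$ with $\bar D(r)$, and a triple $(M,I,a)$ coded by $r$;
\item an iteration $j:(M,I)\to(M^*,I^*)$ of length $\omega_1$ with $j(a)=A$;
\item a function assigning to each member of $I^*$ a club of $\omega_1$ disjoint from it;
\item a set $y$ with $y=\{z\in M^*:z\subseteq\omega_1,\ z\notin I^*\}$ and $\Stat(y)$.
\end{itemize}
Apart from the atomic formulae $\bar D(r)$ and $\Stat(y)$, these requirements are $\Sigma_1$ in the parameter $\omega_1$.
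\end{proof}

\begin{lemma}\label{dense}
Let $D\subseteq\Pmax$ be dense, and let the existential formula $\eta$ hold of some good set. Then there is $A$ such that $\eta(A)$ holds and $g_A$ meets $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}(\ref{k2}) there is $q\in E_\eta$. Take $r=(M,I,a)\leq q$ in $D$ and a correct iteration $j$ of $(M,I)$, and let $A=j(a)$. Then $r\in g_A$, hence $q\in g_A$. So $\eta(A)$ holds by Lemma~\ref{key}(\ref{k1}).
\end{proof}

\subsection{The negation map}
For an existential $\tau_2$-formula $\varphi(\vec x)$, let $\varphi'(A)$ be the existential formula ``$A\subseteq\omega_1$ codes a tuple satisfying $\varphi$''. Define
\begin{align*}
F_{\varphi'}&=\{p\in\Pmax:\text{no $q<p$ belongs to }E_{\varphi'}\},\\
D_\varphi&=E_{\varphi'}\cup F_{\varphi'},\\
\theta_\varphi(\vec x)&:\quad\exists A\,(A\text{ codes }\vec x\ \wedge\ g_A\text{ meets }F_{\varphi'}).
\end{align*}
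The set $D_\varphi$ is dense by the definition of $F_{\varphi'}$. Both sets are definable in $(H_{\omega_1},\in,B)$, where $B$ lists the predicates of $\varphi$. So they are universally Baire, and by admissibility their sets of codes are predicates of $\tau_2$. These predicates keep their definitions in forcing extensions, by the remark after Fact~\ref{woodin}. By Lemma~\ref{exist}, $\theta_\varphi$ is existential.

If $A$ codes $\vec x$ and $g_A$ meets $E_{\varphi'}$, then $\varphi(\vec x)$ holds by Lemma~\ref{key}(\ref{k1}). Hence
\begin{equation}\label{decide}
A\text{ codes }\vec x\text{ and }g_A\text{ meets }D_\varphi\quad\Longrightarrow\quad\varphi(\vec x)\vee\theta_\varphi(\vec x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{m3}) for $i=2$]
By Lemma~\ref{crit} it suffices to check (N1) and (N2) in a model of $S$.

(N1) Let $A$ and $p\in g_A\cap F_{\varphi'}$ witness $\theta_\varphi(\vec x)$. Then $A$ is good. If $\varphi(\vec x)$ held, so would $\varphi'(A)$, and Lemma~\ref{key}(\ref{k2}) would give $q<p$ in $E_{\varphi'}$. This contradicts $p\in F_{\varphi'}$.

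(N2) If $\eta(\vec x)$ is realized, it is realized in $H_{\omega_2}$ by Lemma~\ref{levy}. So $\eta'$ holds of a good set. By Lemma~\ref{dense} there is $A$ such that $\eta'(A)$ holds and $g_A$ meets $D_\varphi$. The tuple coded by $A$ satisfies $\eta$, and it satisfies $\varphi\vee\theta_\varphi$ by (\ref{decide}).
\end{proof}

\subsection{Forcing axioms and forcibility}
We quote the theorem of Asper\'o and Schindler in the form in which they prove it.\footnote{See \cite[Thm.~1.2 and \S2]{AS21}, and also \cite{V21c}. Their poset is slightly larger than Woodin's, which is dense in it.}

\begin{fact}\label{as}\leavevmode
\begin{enumerate}
\item\label{a1} \cite{FMS} If there is a supercompact cardinal, some stationary set preserving forcing forces $\MM$.
\item\label{a2} \cite{AS21} Assume $\MM$ and that there are class many Woodin cardinals. If $A\subseteq\omega_1$ and $\omega_1^{L[A]}=\omega_1$, then $g_A$ meets every dense universally Baire subset of $\Pmax$.
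\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{m5})]
Let $V\models S$, and let $V[G]\models\MM$ be a forcing extension. Work in $V[G]$. Every tuple from $H_{\omega_2}$ has a code $A$ with $\omega_1^{L[A]}=\omega_1$. By Fact~\ref{as}(\ref{a2}) and (\ref{decide}) the tuple satisfies $\varphi\vee\theta_\varphi$, and by Lemma~\ref{levy} it does so in $H_{\omega_2}$. Also $H_{\omega_2}^{V[G]}\equiv_1V[G]\equiv_1V$. So $H_{\omega_2}^{V[G]}$ is a companion of $V$. Every model of $S$ has such an extension by Fact~\ref{as}(\ref{a1}), and Lemma~\ref{crit}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The axioms of $S_i^*$ are $\Pi_2$. By Lemma~\ref{crit}(2), (A) says that $\psi$ holds in the companions of all models $V$ of $S$. Condition (B) says that for each such $V$, $\psi$ holds in some $N\equiv_1V$. These are equivalent by Lemma~\ref{crit}(3).

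Under the additional assumption, each $V$ has a companion $H_{\omega_i}^{V[G]}$ with $V[G]$ a stationary set preserving extension, the trivial one if $i=1$. So (A) implies (D), which implies (C). Finally (C) implies (B), since $H_{\omega_i}^{V[G]}\equiv_1V$ for every forcing extension $V[G]$.
\end{proof}

\section{Woodin's axiom $(*)$ and honest consistency}\label{star}

The main theorem is now proved. We add the other characterizations of \cite{V21a}.

\subsection{The signature of $L(\UB)$}
Theorem 5 of \cite{V21a} concerns the family $\mathcal A_{\UB}$ of definitions of relations on the reals relativized to $L(\UB)$. There $\maxUB$ is used to treat these relations as universally Baire and generically absolute. We make this use explicit by assuming Woodin's \emph{sealing} (cf.\ \cite[Thm.~3.4.17]{L04}):
\begin{quote}
In every forcing extension $V[G]$, all sets of reals in $L(\UB)$ are universally Baire. For every further extension, $B\mapsto B^{V[G][H]}$ extends to an elementary embedding of $L(\UB)^{V[G]}$ into $L(\UB)^{V[G][H]}$.
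\end{quote}
If $S$ includes sealing, $\mathcal A_{\UB}$ is admissible. The wording of $\maxUB$ in \cite{V21a} asks for the analogous properties only of the structure $(H_{\omega_1}\cup\UB,\in)$. Taken literally, it makes the definitions over that structure admissible. Theorem~\ref{main} and Corollary~\ref{cor} apply in either case.

The axiom $\stUB$ says that $\NS$ is saturated and $\mathcal P(\omega_1)\subseteq L(\UB)[g]$ for some $L(\UB)$-generic $g\subseteq\Pmax$. The axiom $\BMM$ says that $H_{\omega_2}^V\prec_1H_{\omega_2}^{V[G]}$ for all stationary set preserving extensions, with predicates for all bounded formulae in $\NS$ and the universally Baire sets of $V$.

\begin{fact}[{\cite[\S2]{AS21}}]\label{bmm}
Assume that there are class many Woodin cardinals and that all sets of reals in $L(\UB)$ are universally Baire. Then $\stUB$ is equivalent to $\BMM$, and it follows from $\MM$.
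\end{fact}

\subsection{Model completeness as a genericity axiom}

\begin{theorem}\label{char}
Assume there are class many Woodin cardinals, and let $\tau_2$ have a predicate for every universally Baire set of $V$. TFAE:
\begin{enumerate}
\item Whenever $A\subseteq\omega_1$ and $\omega_1^{L[A]}=\omega_1$, $g_A$ meets every dense universally Baire subset of $\Pmax$.
\item The $\tau_2$-theory of $H_{\omega_2}$ is the model companion of the $\tau_2$-theory of $V$.
\end{enumerate}
If there is a supercompact cardinal, both are equivalent to $\BMM$.
\end{theorem}

\begin{proof}
(1) implies (2). Conditions (N1) and (N2) are first order, so Section~\ref{h2} gives a negation map for the theory of $V$. By (1), (\ref{decide}) and Lemma~\ref{levy}, $H_{\omega_2}$ is a companion of $V$. Apply Lemma~\ref{crit}.

(2) implies (1). Let $A,D$ be a counterexample. By Lemma~\ref{exist} and model completeness, ``$g_x$ misses $D$'' is equivalent in $H_{\omega_2}$ to an existential formula $\eta(x)$. It holds of the good set $A$. Lemma~\ref{dense} gives $A'$ such that $\eta(A')$ holds and $g_{A'}$ meets $D$. By Lemma~\ref{levy} this is a contradiction.

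(1) implies $\BMM$. Add to $\tau_2$ predicates for all bounded formulae. By (2) for this signature, $H_{\omega_2}^V$ is existentially closed among the models of the universal theory of $V$. For a stationary set preserving extension, $H_{\omega_2}^{V[G]}$ is a superstructure and is such a model, by Theorem~\ref{invar}.

$\BMM$ implies (1). Given $A$ and $D$, force $\MM$ preserving stationary sets. The set $D^{V[G]}$ is dense by Fact~\ref{woodin}, so $g_A$ meets it in $V[G]$ by Fact~\ref{as}. This existential statement reflects to $V$.
\end{proof}

Under sealing, Theorem~\ref{char} and Fact~\ref{bmm} give the characterization of $\stUB$ in \cite[Theorem 4]{V21a}. The precipitousness of $\NS$ required there follows from $\stUB$ and is not needed for the converse.

\subsection{Three more equivalences}
Let $\varphi$ be existential and $a\in H_{\omega_2}$. Following \cite{AS14,V21a}, say that $\varphi(a)$ is \emph{honestly consistent} if, for every finite list $B$ of universally Baire sets including those of $\varphi$, some forcing extension $V[G]$ contains a $B^{V[G]}$-iterable pair $(N,\NS^N)$ with $H_{\omega_2}^V\sqsubseteq N\models\ZFC+\varphi(a)$. By Fact~\ref{woodin} one may require the forcing to be of the form $\Coll(\omega,\kappa)$.

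\begin{proposition}
In Corollary~\ref{cor} let $i=2$, assume that $S$ proves that there is a supercompact cardinal, and write $\psi$ as $\forall x\,\varphi(x)$ with $\varphi$ existential. Then (A)--(D) are equivalent to:
\begin{enumerate}[(A),start=5]
\item In every model of $S$, $\varphi(a)$ is honestly consistent for all $a\in H_{\omega_2}$.
\end{enumerate}
If $S$ includes sealing and $\mathcal A=\mathcal A_{\UB}$, they are also equivalent to each of:
\begin{enumerate}[(A),start=6]
\item $\psi^{H_{\omega_2}}$ holds in every forcing extension of a model of $S$ which satisfies $\stUB$.
\item $S$ proves that $\Pmax$ forces $\psi^{H_{\omega_2}}$ over $L(\UB)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (D). Lemma~\ref{collapse}, applied in a stationary set preserving extension satisfying $\psi^{H_{\omega_2}}$, gives the pairs required in (E).

Assume (A) fails. By Lemmas~\ref{crit} and~\ref{levy} there are $V\models S$ and $a$ with $H_{\omega_2}^V\models\theta_\varphi(a)$. Suppose $\varphi(a)$ is honestly consistent, and take $N\in V[G]$ for a list $B$ including the predicates of $\theta_\varphi$. Then $N\models\varphi(a)\wedge\theta_\varphi(a)$. By Fact~\ref{iter}(\ref{i1}) and (\ref{up}), $\varphi\wedge\theta_\varphi$ is realized in $V[G]$. This contradicts (N1) and Theorem~\ref{invar}. So (E) fails.

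Now assume sealing, and let $V[G]\models\stUB$ be a forcing extension of $V\models S$. As $\Pmax$ is homogeneous \cite[Lemma 4.43]{W}, $\psi$ holds in $H_{\omega_2}^{V[G]}$ if and only if $\Pmax$ forces $\psi^{H_{\omega_2}}$ over $L(\UB)^{V[G]}$. By sealing we may replace $L(\UB)^{V[G]}$ with $L(\UB)^V$. So all these extensions of $V$ agree on $\psi^{H_{\omega_2}}$. By Fact~\ref{bmm} they include those satisfying $\MM$. Theorem~\ref{main}(\ref{m5}) now gives the equivalence of (A), (F) and (G).
\end{proof}

\section{Some comments}\label{comments}

\subsection*{Is the predicate $\Stat$ needed?}
Without it, the theory of $H_{\omega_2}$ is not model complete, assuming class many Woodin cardinals. To see this, let $\sigma(x)$ be $\exists y\,(y\in x\wedge\NS(y))$, and suppose that $\neg\sigma$ is equivalent in $H_{\omega_2}$ to an existential formula $\theta$ not mentioning $\Stat$. Let $X$ be a partition of $\omega_1$ into infinitely many stationary sets, and fix witnesses for $\theta(X)$.

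The matrix of $\theta$ refers to the stationarity of finitely many sets $Z_0,\dots,Z_k$. For each $l$ there is at most one $Y\in X$ such that $Z_l\setminus Y$ is nonstationary. So we can choose $Y\in X$ with all $Z_l\setminus Y$ stationary. Shoot a club through $\omega_1\setminus Y$ with countable conditions. This preserves $\omega_1$ and the stationary subsets of $\omega_1\setminus Y$, so $\theta(X)\wedge\sigma(X)$ holds in the extension. By Theorem~\ref{invar} and Lemma~\ref{levy}, $\theta\wedge\sigma$ is realized in $H_{\omega_2}^V$, a contradiction.

Thus \cite[Theorems 4 and 5]{V21a} must be read with bounded quantification over $\NS$ allowed in atomic formulae, as we have done. This does not affect \cite[Theorem 2]{V21a}, which asserts only that suitable signatures exist.

\subsection*{Is the theorem of Asper\'o and Schindler needed?}
It plays no role in items (\ref{m1})--(\ref{m4}) of Theorem~\ref{main}, or in the equivalence of (A) and (B). For item (\ref{m5}) it is quoted here, as it is in \cite{V21a}, and some form of it is unavoidable. Indeed, (\ref{m5}) makes the theory of $H_{\omega_2}$ model complete in every model of $S+\MM$. The argument for ``(2) implies (1)'' in Theorem~\ref{char} then recovers, in these models, the conclusion of Fact~\ref{as}(\ref{a2}) for all dense sets named in $\mathcal A$.

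\end{document}
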